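\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times}
\usepackage{sectsty}

\sectionfont{\large\center}
\subsectionfont{\normalsize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfP}{\mathbb{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{\Large{Bernoullicity of Markov chains and complemented factors over free groups}}}
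\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mixing Markov chains over $\bbZ$ are Bernoulli, by a theorem of Friedman and Ornstein. Over a non-Abelian free group they need not be. We prove that a finite-state Markov chain over the free group of rank $r$ is Bernoulli if it satisfies a Doeblin inequality at some depth $R$ with defect less than $(2r-1)^{-R}$. For $r=1$ this hypothesis is exactly mixing, and for $r\geq 2$ the constant is sharp already at depth one.

It follows that all finitely dependent Markov chains over free groups are Bernoulli. So is every complemented factor of a Bernoulli shift for which the splitting is given by block codes. This answers a question of Austin in that setting. For arbitrary countably infinite groups and measurable splittings, we show that the infinite Cartesian power of any free complemented factor is Bernoulli.
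\end{abstract}

\noindent MSC(2020): 37A35 (primary), 37A15, 37A50, 60J10, 60K35 (secondary)

\vspace{7pt}

\noindent Keywords: Bernoulli system, complemented factor, Markov chain, free group, $f$-invariant

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a countably infinite group. By a \textbf{$G$-system} we mean a measure-preserving action of $G$ on a standard probability space. It is \textbf{Bernoulli} if it is isomorphic to the shift on some product space $(K^G,p^{\times G})$. A system $X$ is a \textbf{complemented factor} of a system $Z$ if $Z\cong X\times W$ for some system $W$.

When $G$ is amenable, Ornstein theory provides criteria for Bernoullicity, and it shows that free factors of Bernoulli systems are Bernoulli~\cite{OW}. Popa~\cite{Pop} found that the latter conclusion fails for many non-amenable groups. Austin~\cite{Aus} explained this for residually finite groups with property (T) by showing that Popa's factors have disconnected model spaces. He also showed that this obstruction never applies to a complemented factor, and asked whether complemented factors of Bernoulli systems are always Bernoulli~\cite[Question 1.1]{Aus}.

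The difficulty in that question is cancellation. One is given independent coordinates for $X\times W$ and must find independent coordinates for $X$ alone. This paper develops a method for such cancellation over free groups. Its natural setting is the class of Markov chains.

Let $\bbF$ be the free group on a set $S$ of $r\geq 2$ generators, with identity $1$, and put $d:=2r-1$. Its Cayley tree $T$ has an edge labelled $s$ from $g$ to $gs$ for each $g\in\bbF$ and $s\in S$. Let $A$ be a finite alphabet. A shift-invariant random element $x$ of $A^\bbF$ is a \textbf{Markov chain} if its restrictions to the $2r$ components of $T\setminus\{1\}$ are conditionally independent given $x_1$.

Let $e=(u,v)$ be an edge of $T$, directed either way, and let $R\geq 1$. Write $\partial_e$ for the set of vertices at distance exactly $R$ from $u$ which are reached from $u$ through $v$. We say that $x$ satisfies the \textbf{Doeblin inequality at depth $R$ with defect $\eps$} if
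\begin{equation}\label{eq:D}
\Law\big(x_u,\,x|_{\partial_e}\big)\ \geq\ (1-\eps)\,\Law(x_u)\times\Law\big(x|_{\partial_e}\big)\quad\hbox{for every}\ e.
\end{equation}
By invariance this is a finite list of inequalities among the transition probabilities.

\vspace{7pt}

\noindent\textbf{Theorem A}\quad\emph{If a Markov chain over $\bbF$ satisfies~\eqref{eq:D} for some $R$ and some $\eps<d^{-R}$, then it is isomorphic to a Bernoulli shift. The base entropy of that shift is the $f$-invariant}
\[(1-2r)\rmH(x_1)+\sum_{s\in S}\rmH(x_1,x_s).\]

\vspace{7pt}

If one sets $r=1$, the hypothesis says that some power of the transition matrix is strictly positive, and the statement becomes the theorem of Friedman and Ornstein on mixing Markov chains~\cite{FO}. For $r\geq 2$ mixing is not enough: Bowen found mixing Markov chains which are not even factors of Bernoulli shifts~\cite{BowMarkov,BowErg}. Theorem A allows forbidden transitions and multiple Gibbs measures. It assumes nothing about the chain after some of its symbols have been pinned.

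A process is \textbf{finitely dependent} if its restrictions to any two sets are independent once their distance exceeds some fixed bound. Such a process satisfies~\eqref{eq:D} with $\eps=0$ for large $R$, which gives the following.

\vspace{7pt}

\noindent\textbf{Corollary A$'$}\quad\emph{Every finitely dependent Markov chain over $\bbF$ is Bernoulli.}\qed

\vspace{7pt}

Freeness of the group matters here. Suppose that $G$ is infinite, is finitely presented and has property (T). Then the quotient of $(\bbZ/2\bbZ)^G$ by the constants is a finitely dependent Markov random field of finite range, but it is not Bernoulli~\cite{Pop}.

Corollary A$'$ leads to an answer to Austin's question for \textbf{block codes}, meaning equivariant maps in which each output symbol depends on finitely many fixed input coordinates.

\vspace{7pt}

\noindent\textbf{Corollary A$''$}\quad\emph{Let $X$ and $W$ be finite-valued processes over $\bbF$. Suppose that $X\times W$ is isomorphic to a finite-valued i.i.d.\ process by a block code whose inverse is also a block code. Then $X$ is Bernoulli.}

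\vspace{7pt}

Splittings of this kind also arise in symbolic dynamics, as direct topological factorizations of full shifts~\cite{Mey}.

The constant in Theorem A is optimal. This is shown by the free ferromagnetic \textbf{Potts chain}, which has $q$ states and uses the transition matrix
\[P(a,b)=\theta 1_{\{a=b\}}+(1-\theta)/q\]
across every edge, where $0\leq\theta<1$.

\vspace{7pt}

\noindent\textbf{Theorem B}\quad\emph{If $\theta<1/d$, then the Potts chain is Bernoulli for every $q$. If $\theta>1/d$ and $q$ is sufficiently large, then it is not a factor of any Bernoulli shift.}

\vspace{7pt}

For merely measurable splittings we do not settle Austin's question, even over $\bbF$. We do show that, for every group, it has a positive answer for essentially free systems after passing to the infinite power.

\vspace{7pt}

\noindent\textbf{Theorem C}\quad\emph{Let $G$ be any countably infinite group. An essentially free $G$-system $X$ is a complemented factor of a Bernoulli system if and only if $X^\bbN$ is Bernoulli.}

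\vspace{7pt}

Several earlier results are related to Theorem A; see~\cite{BowEx} for a survey. Bowen proved that properly ergodic Markov chains over $\bbF$ are orbit equivalent to Bernoulli shifts~\cite{BowOE}. Lind and Schmidt~\cite{LS} and Hayes~\cite{Hay} exhibited algebraic actions which are Bernoulli or are factors of Bernoulli shifts. Austin and Podder~\cite{AP} computed entropies of Gibbs measures on trees under strong spatial mixing. The question of which Markov chains on trees are factors of i.i.d.\ processes is studied in~\cite{Lyo,BS,NSZ}, and it was recently settled for the free Ising model~\cite{OAI}. Those works construct factor maps rather than isomorphisms. In particular, it is elementary that the Potts chain is such a factor when $\theta<1/d$, and the negative half of Theorem B uses the entropy method of~\cite{BowErg,BS}.

The proof of Theorem A runs as follows. We first show that changing the tree near a sparse random set of vertices does not change the Markov chain, up to multiplication by Bernoulli shifts of small entropy. By cutting edges repeatedly one reaches a forest of finite trees, and so the chain becomes Bernoulli after multiplication by a large Bernoulli shift. That extra factor is needed because cutting an edge raises the entropy.

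To cancel it, we delete vertices instead, and reconnect their neighbours along the lines of each generator. The result is a family of copies of the same tree on a smaller vertex set, carrying copies of the same chain. Each such step releases entropy. We repeat it until the remaining chain is so sparse that it can be cut apart with the entropy already in hand. The small amount needed to start is split off the chain itself. Orbit equivalence arguments such as~\cite{BowOE} also rearrange the tree, but they do so according to the symbols. Here the rearrangement must be independent of the symbols, and this is the reason for the hypothesis~\eqref{eq:D}.

The following would be the natural completion of Theorem A.

\begin{ques}
Is every finite-state Markov chain over $\bbF$ with trivial tail $\sigma$-algebra Bernoulli? \fin
\end{ques}

\section{Preliminaries}

The group $\bbF$ acts on $T$ by left translation, and on configurations by $(gx)_h=x_{g^{-1}h}$. Let $\La_n$ be the ball of radius $n$ around $1$. All random objects below have jointly $\bbF$-invariant laws. If $X_1$ and $X_2$ are extensions of $Y$, then $X_1\cong_Y X_2$ means that they are isomorphic by a map which respects the projections to $Y$.

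\subsection{Bernoulli shifts and Bernoulli extensions}

Bernoulli shifts over $\bbF$ with equal base entropy are isomorphic, by Stepin's extension of Ornstein's theorem~\cite{Ste}. We write $\B_h$ for the one of base entropy $h\in[0,\infty]$, so that $\prod_i\B_{h_i}\cong\B_{\sum_i h_i}$. We use two further facts, both due to Bowen.

\begin{itemize}
\item[(B1)] For every $\eta>0$, the system $\B_\infty$ is a factor of $\B_\eta$~\cite{BowWeak}.
\item[(B2)] There is an isomorphism invariant $f$ of finite-valued processes over $\bbF$ which is additive under products and satisfies $f(\B_h)=h$. It is non-negative on factors of Bernoulli shifts. Every finite-valued process $y$ satisfies
\begin{equation}\label{eq:f}
f(y)\leq(1-2r)\rmH(y_1)+\sum_{s\in S}\rmH(y_1,y_s),
\end{equation}
with equality for Markov chains~\cite{BowF,BowMarkov,BowErg}.
\end{itemize}

An isomorphism $Y\times X_1\cong_Y Y\times X_2$ has the form $(y,u)\mapsto(y,\theta_y(u))$. If $\varphi:Z\to Y$ is a factor map, then $(z,u)\mapsto(z,\theta_{\varphi(z)}(u))$ is an isomorphism from $Z\times X_1$ to $Z\times X_2$. So for $Y=\B_\infty$, fact (B1) gives
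\begin{equation}\label{eq:pullback}
Y\times X_1\cong_Y Y\times X_2\quad\Longrightarrow\quad\B_\eta\times X_1\cong\B_\eta\times X_2\quad\forall\eta>0.
\end{equation}
Thus randomness which is read but never altered costs arbitrarily little entropy.

Call an extension of $Y$ \textbf{elementary} if it is generated by $Y$ and a countable-valued process $(\omega_g)_{g\in\bbF}$ whose coordinates are conditionally independent given $Y$. Its \textbf{size} is $\rmH(\omega_1\,|\,Y)$. A \textbf{tower} is an extension generated by a finite or infinite sequence of elementary extensions, each built over the previous one. Its size is the sum of theirs.

\begin{lem}\label{lem:tower}
A tower of size $h$ over a mixing system $Y$ is isomorphic over $Y$ to $Y\times\B_h$. In particular, it is mixing.
\end{lem}

\begin{proof}
It suffices to treat one elementary extension, since the Bernoulli factors obtained at the successive stages of a tower are jointly independent of each other and of $Y$. We may also assume that $\omega_1$ takes finitely many values, by revealing the indicators of its values one at a time.

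Fix $s\in S$, which acts ergodically on $Y$. Thouvenot's relative isomorphism theorem~\cite{Tho} implies that a conditionally independent $\bbZ$-process over an ergodic base is relatively Bernoulli; see~\cite[Lemma 3.4]{BHI}. Hence there is a function $\zeta_1$ of $Y$ and $(\omega_{s^n})_{n\in\bbZ}$, of entropy $h$, whose translates under $\langle s\rangle$ are i.i.d., are independent of $Y$, and together with $Y$ determine $(\omega_{s^n})_n$.

Put $\zeta_g:=\zeta_1\circ g^{-1}$. Given $Y$, the restrictions of $\zeta$ and $\omega$ to any coset $g\langle s\rangle$ determine each other, and the restrictions of $\omega$ to different cosets are independent. So $\zeta$ is i.i.d., is independent of $Y$, and generates the extension together with $Y$.
\end{proof}

This co-induction argument is the one used in~\cite{Ste,BowAlm}.

We will apply the lemma when $Y$ determines a family of disjoint finite subsets of $\bbF$, and these are coloured by $A$ independently of each other given $Y$. Since $\bbF$ acts freely on its non-empty finite subsets, each colouring can be recorded at an equivariantly chosen vertex of its set. The extension is then elementary. By the mass transport principle, its size is at most $\log|A|$ times the probability that $1$ lies in one of the sets.

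\subsection{Markov chains on forests}\label{subs:glue}

From now until the end of Section~\ref{sec:shrink}, fix a chain as in Theorem A. Let $\mu$ be its law and $X$ the corresponding system. We may assume that $|A|\geq 2$, that $\pi:=\Law(x_1)$ has full support, and that $0<\eps<d^{-R}$. Let $P_s$ be the transition matrix from $x_1$ to $x_s$. By~\eqref{eq:D}, the transition probabilities along any geodesic of length $R$ are at least $(1-\eps)\pi$, so $X$ is mixing.

Let $\Phi$ be a forest whose edges are oriented and labelled by $S$. We write $\mu_\Phi$ for the law of independent Markov chains on the components of $\Phi$, with marginals $\pi$ and with transition matrix $P_s$ along each edge labelled $s$. Thus $\mu=\mu_T$. We call $\Phi$ \textbf{full} if each of its components is a labelled copy of $T$.

The inequality~\eqref{eq:D} also holds under $\mu_\G$ for any spanning subforest $\G$ of $T$. Indeed, let $\partial'$ be the part of $\partial_e$ which is connected to $u$ in $\G$. Then $(x_u,x|_{\partial'})$ has the same law under $\mu_\G$ as under $\mu$, and it is independent of $x|_{\partial_e\setminus\partial'}$.

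We need a more general way to build measures on $A^\bbF$. Suppose that the edges of $T$ are partitioned into finite subtrees, called \textbf{blocks}. Call a vertex \textbf{shared} if it belongs to more than one block. Give each block $Q$ a law $\lambda_Q$ on $A^Q$ whose marginal at every shared vertex is $\pi$. The \textbf{gluing} of these laws is the measure whose marginal on any finite connected union of blocks is
\begin{equation}\label{eq:glue}
\prod_Q\lambda_Q(x|_Q)\prod_v\pi(x_v)^{1-n(v)},
\end{equation}
where $n(v)$ counts the blocks of that union which contain $v$. These marginals are consistent, as one sees by summing out a block which meets the others in only one vertex. The following properties can be read from~\eqref{eq:glue}.

\begin{itemize}
\item[(G1)] The gluing is unchanged if disjoint finite connected families of blocks are merged into single blocks, each carrying its marginal law.
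\item[(G2)] The joint law of the symbols at shared vertices depends on each $\lambda_Q$ only through its marginal on the shared vertices of $Q$. Given all those symbols, the blocks are independent, and each has law $\lambda_Q$ conditioned on its own shared vertices.
\item[(G3)] Suppose that for some blocks we have $\lambda_Q=(1-\eps)\lambda^0_Q+\eps\lambda^1_Q$, where both $\lambda^i_Q$ have marginal $\pi$ at shared vertices. Given $x$, toss an independent coin for each such block, showing $0$ with probability $(1-\eps)\lambda_Q^0(x|_Q)/\lambda_Q(x|_Q)$ and $1$ otherwise. Then the coins are unconditionally i.i.d., each showing $1$ with probability $\eps$. Given the coins, $x$ is the gluing in which each of these blocks carries the law selected by its coin.
\end{itemize}

The decomposition in (G3) is a version of Nummelin's splitting technique~\cite{Num}.

\section{Splitting off a small Bernoulli factor}\label{sec:markers}

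This section finds a small Bernoulli direct factor of $X$, using markers in the manner of Keane and Smorodinsky~\cite{KS}. Put $N:=\La_{R-1}$. Given $L\geq R$ and a pattern $w\in A^{\La_L\setminus N}$, say that a configuration $x$ \textbf{displays $w$ at $g$} if $x_{gh}=w_h$ for all $h\in\La_L\setminus N$.

\begin{lem}\label{lem:marker}
There are $L\geq R$ and a pattern $w$ of positive probability with the following properties.
\begin{itemize}
\item[(i)] If any configuration displays $w$ at two distinct points $g$ and $g'$, then $gN\cap g'\La_L=\emptyset$.
\item[(ii)] The conditional law $p$ of $x|_N$, given that $x$ displays $w$ at $1$, is not a point mass.
\end{itemize}
\end{lem}

\begin{proof}
Given $x|_{\bbF\setminus N}$, the probability that $x_1=a$ is proportional to
\[\pi(a)\prod_{e}\frac{\sfP(x|_{\partial_e}\,|\,x_1=a)}{\sfP(x|_{\partial_e})},\]
where $e$ runs over the $2r$ edges leaving $1$. Each ratio lies between $1-\eps$ and $1/\min\pi$. So there is $c>0$ such that
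\begin{equation}\label{eq:energy}
\sfP\big(x_1=a\,\big|\,x|_{\bbF\setminus N}\big)\geq c\quad\forall a\in A.
\end{equation}
This proves (ii) for every $w$ of positive probability.

For (i), it suffices to find $w$ which cannot be displayed at both $1$ and $g$ when $0<|g|<L+R$. If it is displayed at both, then $w_h=w_{g^{-1}h}$ for all $h$ in
\[I_g:=(\La_L\setminus N)\cap g(\La_L\setminus N).\]
Apart from boundedly many points, $I_g$ contains a ball of radius $\lfloor(L-R)/2\rfloor$. Only $O(L)$ points $h$ of that ball satisfy $\dist(h,g^{-1}h)<R$, since all such points are within distance $R$ of the axis of $g$. Therefore, for large $L$, we may greedily choose $h_1,\dots,h_k\in I_g$ so that each $h_i$ is at distance at least $R$ from $g^{-1}h_i$ and from all $h_j$ and $g^{-1}h_j$ with $j<i$. We can do so with $k\geq c'd^{L/2}$, where $c'>0$ is independent of $g$ and $L$.

Applying~\eqref{eq:energy} at $h_k,\dots,h_1$ in turn gives
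\[\sfP\big(x_h=x_{g^{-1}h}\ \forall h\in I_g\big)\leq(1-c)^{c'd^{L/2}}.\]
There are $O(d^L)$ values of $g$. So for large $L$ the random pattern $x|_{\La_L\setminus N}$ satisfies (i) with positive probability.
\end{proof}

Fix such $L$ and $w$. A \textbf{marker} of $x$ is a point $g$ at which $x$ displays $w$, and its \textbf{hole} is $gN$. Changing the symbols in the holes arbitrarily does not change the set of markers. Indeed, the old markers survive by (i). By (i) again, a new marker $g'$ would have $g'\La_L$ disjoint from all the old holes, so it would have been a marker already.

Let $x'$ be obtained from $x$ by blanking out all the holes, and let $X'$ be the resulting factor of $X$. On the event that $g$ is a marker, $x'$ and the contents of all other holes are functions of $x|_{\bbF\setminus gN}$. Given these, the content of $gN$ has law $p$ by the Markov property. Hence the contents of the holes are i.i.d.\ with law $p$ given $x'$, and Lemma~\ref{lem:tower} gives
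\begin{equation}\label{eq:split}
X\cong X'\times\B_{h_0},\quad\hbox{where}\ h_0:=\sfP(1\ \hbox{is a marker})\cdot\rmH(p)>0.
\end{equation}

Markers, holes and blanking make sense on any full forest, one component at a time.

\section{Sparse modifications of the tree}\label{sec:modify}

Let $Y=\B_\infty$, realized as i.i.d.\ uniform labels on $\bbF$. Suppose that $Y$ equivariantly determines a spanning subforest $\G$ of $T$, and also a set $D\subseteq\bbF$ which contains each vertex independently with probability $\delta$. The points of $D$ are called \textbf{seeds}.

\begin{dfn}\label{dfn:mod}
A \textbf{modification of $\G$ at $D$} is a labelled graph $\Phi$, equivariantly determined by $Y$, of the following form. Its vertex set lies between $\bbF\setminus D$ and $\bbF$. It contains every edge of $\G$ which is not incident to a seed. Each of its other edges joins the two ends of a non-trivial path in $T$ made of edges incident to seeds, and these paths are edge-disjoint.
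\end{dfn}

Such a $\Phi$ is a forest, because a cycle in $\Phi$ would give a closed walk in $T$ with no repeated edge. The forest $\G$ is a modification of itself.

Let $X[\Phi]$ be the extension of $Y$ by a configuration with conditional law $\mu_\Phi$. We place a fixed symbol at any seed which is not a vertex of $\Phi$. If $\Phi$ is full, let $X'[\Phi]$ be the factor of $X[\Phi]$ in which the holes are blanked out.

\begin{prop}\label{prop:modify}
There are $\delta_0\in(0,1)$ and $C<\infty$, depending only on the chain and on the choices already made, for which the following holds. Suppose that $\delta\leq\delta_0$, that $X[\G]$ is mixing, and that $\Phi$ is a modification of $\G$ at $D$. Then $X[\Phi]$ is mixing, and
\[X[\G]\times\B_\alpha\ \cong_Y\ X[\Phi]\times\B_\beta\quad\hbox{for some}\ \alpha,\beta\leq C\delta.\]
If $\G=T$ and $\Phi$ is full, then the same conclusion holds for $X'[T]$ and $X'[\Phi]$.
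\end{prop}

We prove this by growing a random cluster around each seed until the configuration outside the clusters no longer depends on the choice of modification.

\subsection{Growing the clusters}

For a directed edge $e=(u,v)$, the \textbf{cone} $K_e$ is the subtree spanned by $u$ and $\partial_e$. Exactly $d^R$ edges leave $K_e$ from $\partial_e$. Let $\lambda_e$ and $\nu_e$ be the marginals of $\mu_\G$ on $K_e$ and $\partial_e$. On the support of $\lambda_e$, define
\[\lambda^0_e(z):=\lambda_e(z)\,\frac{\pi(z_u)\,\nu_e(z|_{\partial_e})}{\lambda_e(z_u,z|_{\partial_e})}\quad\hbox{and}\quad\lambda^1_e:=\frac{\lambda_e-(1-\eps)\lambda^0_e}{\eps}.\]
By~\eqref{eq:D}, these are probability measures. Both have marginal $\pi$ at $u$ and marginal $\nu_e$ on $\partial_e$. Under $\lambda_e^0$, the symbols on $\partial_e$ are independent of the symbol at $u$. To \textbf{toss the coin of $K_e$} means to apply the rule in (G3) to this decomposition. The cone is \textbf{good} if the outcome is $0$ and \textbf{bad} otherwise.

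Use $Y$ to choose equivariant sets $E_1,E_2,\dots$ of directed edges such that distinct members of any one $E_n$ start at distance greater than $2R$ from each other, and such that every directed edge lies in infinitely many $E_n$. For example, take the local maxima of a sequence of independent i.i.d.\ labellings of the directed edges.

Let $\Psi$ be either $\G$ or $\Phi$, and let $x$ have conditional law $\mu_\Psi$. We build a growing family of finite subtrees of $T$, called \textbf{pieces}. Initially the pieces are the \textbf{stars} $z\La_1$ for $z\in D$. Later pieces are cones or paths, and the paths are called \textbf{bridges}. At any time we use the following terms.
\begin{itemize}
\item A vertex or edge is \textbf{used} if it belongs to a piece.
\item A good cone $K_e$ is \textbf{intact} if no bridge ends in $\partial_e$.
\item A directed edge $(u,v)$ is \textbf{pending} if $u$ is used, the edge is unused, and $u$ does not lie in $\partial_{e'}$ for an intact good cone $K_{e'}$.
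\end{itemize}
In round $n$, do the following simultaneously for every pending $e=(u,v)\in E_n$.
\begin{itemize}
\item[(a)] If $u$ is the only used vertex of $K_e$, toss the coin of $K_e$ and add $K_e$ as a piece.
\item[(b)] Otherwise, add as a bridge the path from $u$ to a nearest other used vertex of $K_e$, breaking ties equivariantly.
\end{itemize}

The operations in one round involve disjoint cones. Every new piece consists of previously unused edges. It meets the earlier pieces only at its starting vertex and, if it is a bridge, at its final vertex. A good cone which is still intact meets the other pieces only at its starting vertex. The connected components of the union of all pieces ever added are the \textbf{clusters}.

Let $\calH_n$ be the record of the coins from the first $n$ rounds, and let $\calH$ be the full record. Together with $Y$, these determine the pieces.

Take $\delta_0$ so small that the components of the union of the stars are almost surely finite. Then $\mu_\Psi$ is a gluing. Its blocks are those components together with all the remaining single edges of $T$, and the single edges carry their laws under $\mu_\G$. To see this, note that a simple path in $\Psi$ traces a geodesic in $T$. It therefore cannot leave a connected union of blocks and then return, and so the marginal of $\mu_\Psi$ on such a union is given by~\eqref{eq:glue}.

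When a cone is tossed, it is made up of single-edge blocks. By (G1), (G3) and induction on $n$, we obtain two conclusions.
\begin{itemize}
\item[(H1)] Given $Y$ and $\calH_{n-1}$, the cones tossed in round $n$ are bad independently with probability $\eps$. In particular, the law of $(Y,\calH)$ does not depend on $\Psi$.
\item[(H2)] Given $Y$ and $\calH_n$, the law of $x$ is the gluing in which each tossed cone is a block with law $\lambda_e^0$ or $\lambda_e^1$, and all other blocks are as at the start.
\end{itemize}
Each edge changes its block at most once. So, by martingale convergence, (H2) also holds for the full record $\calH$.

\subsection{The clusters are small}

Bad cones alone would grow as a subcritical branching process, since $\eps d^R<1$. Bridges can restart that process. However, each bridge merges two clusters, so there are fewer bridges than seeds. The next proof combines these observations in a tree-graph estimate of the kind introduced in~\cite{AN}.

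\begin{lem}\label{lem:small}
If $\delta_0$ is small enough, then the expected number of vertices which lie in a cluster containing $1$ is at most $C_1\delta$, where $C_1$ depends only on $r$, $R$ and $\eps$. In particular, all clusters are finite almost surely.
\end{lem}

\begin{proof}
The \textbf{base point} of a star is its seed, and the base point of any other piece is its starting vertex. Intersecting pieces have base points within distance $2R$ of each other. A \textbf{thread} is a sequence $e_1,\dots,e_k$ of directed edges, $k\geq 1$, in which each $e_{i+1}$ leaves $K_{e_i}$ from $\partial_{e_i}$. There are $d^{R(k-1)}$ such threads with a given first edge, and the same number with a given last edge.

\vspace{7pt}

\emph{Step 1.}\quad A \textbf{diagram} consists of the following data.
\begin{itemize}
\item A finite rooted plane tree, each of whose nodes is assigned a position in $\bbF$. The root has position $1$, and one node is distinguished.
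\item A set of $m\geq 1$ flagged nodes with distinct positions. The tree is required to have at most $32m$ links.
\item A designation of each link as short or long. A short link joins positions at distance at most $2R$. A long link carries a thread, whose first and last edges start at the two positions, in either order. No directed edge appears twice among these threads.
\end{itemize}
The diagram \textbf{occurs} if every flagged position is a seed and $K_e$ is a bad cone for every edge $e$ in its threads.

Given $Y$, any $k$ distinct cones are all tossed and bad with probability at most $\eps^k$. To see this, give each of them the value $1$ until it is tossed, and afterwards the value $1/\eps$ if it is bad and $0$ if it is good. The product of these values is a martingale by (H1). Hence a diagram with $m$ flags and $k$ thread edges occurs with probability at most $\delta^m\eps^k$.

Given the position at one end of a link, the total weight of all choices for that link is at most
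\[M:=|\La_{2R}|+4r\sum_{k\geq 1}\eps^kd^{R(k-1)}<\infty.\]
There are at most $4^n$ rooted plane trees with $n$ links. So the expected number of occurring diagrams is at most
\[\sum_{m\geq 1}\delta^m\sum_{n\leq 32m}(n+1)\,2^{n+1}(4M)^n,\]
which is at most $C_1\delta$ for small $\delta$. It remains to show that if $1$ and $v$ lie in the same cluster, then some diagram occurs whose distinguished node has position $v$.

\vspace{7pt}

\emph{Step 2.}\quad The \textbf{owner} of a used vertex is the earliest piece containing it, with an arbitrary choice among stars. The \textbf{parent} of a cone or bridge is the owner of its starting vertex. The \textbf{target} of a bridge is the owner of its final vertex. A good cone can acquire a child only after it has become the target of a bridge.

Choose a finite family $\calP$ of pieces whose union is connected and contains $1$ and $v$. Enlarge it until it has three closure properties. It contains the parent of each of its cones and bridges. It contains the target of each of its bridges. Whenever the parent of a member is a good cone, it contains a bridge older than that member whose target is that cone. Each rule adds an older piece which meets the existing union, so $\calP$ remains finite with connected union.

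Let $m\geq 1$ be the number of stars in $\calP$, and assemble $\calP$ in chronological order. The stars form at most $m$ components. Adding a cone does not change the number of components. Adding a bridge lowers it by one, since $T$ has no cycles. So $\calP$ contains at most $m-1$ bridges.

Make $\calP$ into a graph by joining each piece to its parent, each bridge to its target, and any two intersecting stars. This graph is connected: two members which share a vertex are either both stars, or else each is equal or adjacent to the owner of that vertex. Call a member \textbf{special} if it is a star, a bridge, the target of a bridge in $\calP$, or one of two chosen pieces containing $1$ and $v$. There are at most $3m$ special members. Take a minimal subtree of the graph which contains them all.

A non-special node of this subtree is a cone which is not a target and has degree at least two. It therefore has a child in $\calP$, so it is bad by the third closure property. All leaves are special, so at most $6m$ nodes are either special or of degree at least three. These nodes cut the subtree into fewer than $6m$ paths.

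The interior nodes of each such path are bad cones, and consecutive ones are parent and child. Since a cone has only one parent, the interior first ascends through parents and then descends through children. It therefore splits into at most two disjoint threads. Passing to base points, we may replace the path by at most two long links and three short links. Finally, attach nodes at $1$ and $v$ by two more short links, and flag the $m$ seeds. The result is an occurring diagram with at most $32m$ links.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:modify}}

\begin{proof}
For $\Psi\in\{\G,\Phi\}$, let $Z[\Psi]$ be the system generated by $Y$, $x$ and $\calH$.

\vspace{7pt}

\emph{Step 1.}\quad The extension $Z[\Psi]\to X[\Psi]$ is a tower, with one stage for each round of coins. Each cone is tossed at most once, and only if its starting vertex lies in a cluster. So Lemma~\ref{lem:small} bounds the size of this tower by $2rC_1\delta\log 2$.

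\vspace{7pt}

\emph{Step 2.}\quad Each cluster is finite, so it eventually stops changing. It then has no pending edge, because every directed edge lies in infinitely many $E_n$. Thus a vertex of a cluster is incident to an unused edge if and only if it lies in $\partial_e$ for an intact good cone $K_e$. Call the other vertices of the clusters \textbf{interior}. All seeds are interior.

Condition on $Y$ and $\calH$. By (H2) and (G1), we may regard each cluster as a single block. Its intact good cones are attached to the rest of it only at their starting vertices. Given the symbols on that rest, these cones are independent, and the symbols on each $\partial_e$ have law $\nu_e$ by the definition of $\lambda^0_e$. Hence the marginal of the cluster on its shared vertices is
\[\prod_{K_e\ \mathrm{intact}}\nu_e.\]
This does not depend on $\Psi$.

Let $O$ be the factor of $Z[\Psi]$ generated by $Y$, $\calH$ and the symbols at all non-interior vertices. By (H1) and (G2), its law is the same for both choices of $\Psi$. By (G2) again, the interiors of the clusters are conditionally independent given $O$. So $Z[\Psi]\to O$ is elementary, of size at most $C_1\delta\log|A|$.

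\vspace{7pt}

\emph{Step 3.}\quad Since $X[\G]$ is mixing, Lemma~\ref{lem:tower} shows in turn that $Z[\G]$, $O$, $Z[\Phi]$ and $X[\Phi]$ are mixing. The same lemma gives
\[X[\Psi]\times\B_{a(\Psi)}\ \cong_Y\ Z[\Psi]\ \cong_Y\ O\times\B_{b(\Psi)},\]
where $a(\Psi)$ and $b(\Psi)$ are at most a constant times $\delta$. Therefore
\[X[\G]\times\B_{a(\G)+b(\Phi)}\ \cong_Y\ X[\Phi]\times\B_{a(\Phi)+b(\G)},\]
which is the first assertion.

\vspace{7pt}

\emph{Step 4.}\quad Now suppose that $\G=T$ and that $\Phi$ is full. Call a marker of $x$ in $\Psi$ \textbf{near} if its radius-$L$ ball in $\Psi$ contains a vertex of a cluster, and \textbf{far} otherwise. A ball which avoids the stars is the same in $T$ and in $\Phi$. So the far markers are exactly those $g$ for which $g\La_L$ avoids all clusters and $x$ displays $w$ at $g$. This rule depends only on $O$.

Let $Z'[\Psi]$ and $O'$ be obtained from $Z[\Psi]$ and $O$ by blanking out the holes of the far markers. The law of $O'$ does not depend on $\Psi$. The conditional laws of the interiors in Step 2 involve no blanked symbol, so $Z'[\Psi]\to O'$ is elementary of the same size as before.

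The system $X'[\Psi]$ is a factor of $Z'[\Psi]$, since the set of markers does not depend on the contents of the holes. This extension is a tower, built as follows. Before each round, reveal the content of every hole whose marker's ball meets an existing piece or a cone about to be tossed. Then toss the coins for that round. Which holes are revealed, and the biases of the coins, depend only on information already present. So at every stage the unrevealed contents remain i.i.d.\ with law $p$, and every stage is elementary. In the limit, exactly the near holes have been revealed. By mass transport, these revelations add at most $|\La_L|C_1\delta\,\rmH(p)$ to the size of the tower.

Step 3 now applies to the primed systems and proves the second assertion.
\end{proof}

\section{Shrinking the tree and Theorem A}\label{sec:shrink}

We first use Proposition~\ref{prop:modify} to cut the tree apart, without trying to save entropy.

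\begin{lem}\label{lem:stable}
There are finite $a$ and $b$ such that $Y\times X'\times\B_a\cong_Y Y\times\B_b$. Any such pair satisfies $b\geq a$.
\end{lem}

\begin{proof}
Use $Y$ to generate independent sets of seeds $D_1,D_2,\dots$, each of density $\delta_0$. Let $\G_n$ be obtained from $T$ by removing all edges incident to $D_1\cup\dots\cup D_n$. Then $\G_n$ is a modification of $\G_{n-1}$ at $D_n$. Once $(1-\delta_0)^n<1/d$, the components of $\G_n$ are finite almost surely, so $X[\G_n]$ is an elementary extension of $Y$ of size at most $\log|A|$. The isomorphism now follows from~\eqref{eq:split}, $n$ applications of Proposition~\ref{prop:modify}, and Lemma~\ref{lem:tower}.

By~\eqref{eq:pullback} we have $X'\times\B_{a+1}\cong\B_{b+1}$. So $X'$ is a factor of a Bernoulli shift, and (B2) gives $b-a=f(X')\geq 0$.
\end{proof}

Next we define the shrinking operation. Let $\Psi$ be a full forest and $D$ a set of its vertices. For each $s\in S$, the edges labelled $s$ form a family of directed bi-infinite lines. Assume that no half-line of this family is contained in $D$. Let $\Psi/D$ be the graph on the vertices outside $D$ in which, for each $s$, every vertex is joined by an edge labelled $s$ to the next such vertex on its $s$-line.

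The edges of $\Psi/D$ correspond to edge-disjoint paths in $\Psi$, so $\Psi/D$ has no cycles. Each of its vertices has one incoming and one outgoing edge with each label. Hence $\Psi/D$ is again full. If $D$ is a random set of seeds as in Section~\ref{sec:modify}, then $T/D$ is a modification of $T$ at $D$.

\begin{proof}[Proof of Theorem A]
Choose $\delta\in(0,\delta_0]$ with $C\delta<h_0$, where $h_0$ is from~\eqref{eq:split}, and put $\rho:=1-\delta$. Let $D$ be the set of vertices whose $Y$-label is less than $\delta$. Proposition~\ref{prop:modify} gives
\begin{equation}\label{eq:one-step}
X'[T]\times\B_\alpha\ \cong_Y\ X'[T/D]\times\B_\beta\quad\hbox{with}\ \alpha<h_0.
\end{equation}

\vspace{7pt}

\emph{Step 1.}\quad Let $\bY=Y_0\times Y_1\times\cdots$ be a product of copies of $Y$, so $\bY\cong\B_\infty$. Put $\Psi_0:=T$ and $\Psi_{n+1}:=\Psi_n/D_n$, where $D_n$ is now the set of vertices of $\Psi_n$ whose $Y_n$-label is less than $\delta$. Each $\Psi_n$ is full, is determined by $Y_0,\dots,Y_{n-1}$, and has vertex set of density $\rho^n$. Let $X'_n$ be the extension of $\bY$ obtained by sampling from $\mu_{\Psi_n}$ and blanking out the holes.

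Each component of $\Psi_n$ can be identified with $T$, uniquely up to left translation. The isomorphism~\eqref{eq:one-step} is equivariant, so it may be applied unambiguously on each component. Its inputs there are the $Y_n$-labels, the blanked chain, and i.i.d.\ labels of entropy $\alpha$. Given $Y_0,\dots,Y_{n-1}$, these inputs have the correct law on each component and are independent between components.

We thus obtain an isomorphism over $\bY$. Its source is $X'_n$ together with i.i.d.\ labels of entropy $\alpha$ on the vertices of $\Psi_n$. Its target is $X'_{n+1}$ together with i.i.d.\ labels of entropy $\beta$ on the same vertices. These two labellings are elementary extensions of $\bY$, of sizes $\rho^n\alpha$ and $\rho^n\beta$, and each is conditionally independent of the accompanying chain given $\bY$. So Lemma~\ref{lem:tower} gives
\begin{equation}\label{eq:shrink}
X'_n\times\B_{\rho^n\alpha}\ \cong_\bY\ X'_{n+1}\times\B_{\rho^n\beta}.
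\end{equation}
The same argument, applied to Lemma~\ref{lem:stable}, gives
\begin{equation}\label{eq:finish}
X'_n\times\B_{\rho^na}\ \cong_\bY\ \bY\times\B_{\rho^nb}.
\end{equation}

\vspace{7pt}

\emph{Step 2.}\quad We show that $\beta\geq\alpha$. Combining~\eqref{eq:shrink} for $n=0$ with~\eqref{eq:finish} for $n=0$ and $n=1$ gives
\begin{align*}
\bY\times\B_{b+\alpha+\rho a}\ &\cong_\bY\ X'_0\times\B_{a+\alpha+\rho a}\\
&\cong_\bY\ X'_1\times\B_{a+\beta+\rho a}\ \cong_\bY\ \bY\times\B_{a+\beta+\rho b}.
\end{align*}
By~\eqref{eq:pullback} and (B2), the first and last subscripts are equal. Hence
\[\beta-\alpha=\delta(b-a)\geq 0.\]

\vspace{7pt}

\emph{Step 3.}\quad Fix $c$ with $\alpha<c<h_0$, and define $c_0:=c$ and $c_{n+1}:=c_n+\rho^n(\beta-\alpha)$. Then $c_n\geq c\geq\rho^n\alpha$ for every $n$. So~\eqref{eq:shrink} can be applied at every stage, and induction gives
\[X'_0\times\B_c\ \cong_\bY\ X'_n\times\B_{c_n}.\]
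Take $n$ so large that $\rho^na\leq c$. Then~\eqref{eq:finish} applies as well. Since $X'_0=\bY\times X'$, we obtain
\[\bY\times X'\times\B_c\ \cong_\bY\ \bY\times\B_{c'}\]
for some finite $c'$. Now~\eqref{eq:pullback} with $\eta=h_0-c$ shows that $X'\times\B_{h_0}$ is Bernoulli. By~\eqref{eq:split}, this system is $X$. Its base entropy is given by (B2).
\end{proof}

\begin{rmk}
It follows that the chains in Theorem A have sofic entropy equal to their $f$-invariant along every sofic approximation. By~\cite[Theorems A and C]{Aus}, they also have connected model spaces along every sofic approximation. \fin
\end{rmk}

\section{Complemented factors and Potts chains}

\subsection{Proof of Corollary A$''$}

\begin{proof}
Let $z$ be the i.i.d.\ process, with its alphabet reduced so that every symbol has positive probability. Let $(x,y)$ be its image, so that $x$ and $y$ are independent and $x$ is the process $X$. Suppose that the block code and its inverse both have radius $k$. Call the components of $T\setminus\{1\}$ \textbf{branches}.

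Let $E$ be an event of positive probability which specifies $x$ and $y$ on $\La_{3k}$. It determines $z|_{\La_{2k}}$, and this in turn determines $(x_g,y_g)$ for $|g|\leq k$. If $|g|>k$, then $(x_g,y_g)$ depends only on the restriction of $z$ to the branch containing $g$. So $E$ is the intersection of a condition on $z_1$ with one condition on each branch of $z$. Given $E$, the branches of $z$ are therefore independent, and hence so are the branches of $x$.

Since $y$ is independent of $x$, the law of $x$ given $E$ is simply its law given $x|_{\La_{3k}}$. Put $\hat x_g:=(x_{gh})_{h\in\La_{3k}}$. If $g$ lies in a branch, then $g\La_{3k}$ is contained in the union of that branch with $\La_{3k}$. Hence the branches of $\hat x$ are conditionally independent given $\hat x_1$, so $\hat x$ is a Markov chain. It is isomorphic to $X$, and it is finitely dependent because it is a block factor of $z$. Corollary A$'$ completes the proof.
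\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}
The Potts chain satisfies~\eqref{eq:D} with $R=1$ and $\eps=\theta$. So the first assertion follows from Theorem A.

Now let $\theta>1/d$. The chain may be sampled by opening each edge independently with probability $\theta$ and giving each open component an independent uniform colour. Let $\alpha_n$ be the probability that the open component of $1$ has at least $n$ vertices. Let $\beta_n$ be the probability that this happens and that a given edge at $1$ is open.

Define a factor $y$ of the chain by setting $y_g:=x_g$ if the monochromatic component of $g$ has at least $n$ vertices, and $y_g:=\ast$ otherwise. Fix $n$ and let $q\to\infty$. With probability tending to $1$, the monochromatic edges within distance $n+1$ of the identity are exactly the open ones. By the symmetry among colours, the entropy of one or two coordinates of $y$ is $\log q$ times the expected number of distinct colours that they show, up to a bounded error. Thus
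\[\rmH(y_1)=(\alpha_n+o(1))\log q\quad\hbox{and}\quad\rmH(y_1,y_s)=(2\alpha_n-\beta_n+o(1))\log q,\]
and~\eqref{eq:f} gives
\[f(y)\leq(\alpha_n-r\beta_n+o(1))\log q.\]

Let $u$ be the probability that no infinite open path leaves $1$ through a given edge. Then $u<1$ because $\theta d>1$, and $1-u=\theta(1-u^d)$. As $n\to\infty$ we have
\[\alpha_n\to 1-u^{d+1}\quad\hbox{and}\quad\beta_n\to\theta(1-u^{2d})=(1-u)(1+u^d).\]
Therefore
\[\alpha_n-r\beta_n\to(1-u)\Big(\sum_{i=0}^du^i-\frac{d+1}{2}(1+u^d)\Big),\]
which is negative by the strict convexity of $i\mapsto u^i$. So $f(y)<0$ for a suitable $n$ and all large $q$. By (B2), the chain is then not a factor of a Bernoulli shift.
\end{proof}

\section{Infinite powers of complemented factors}

Theorem C is an analogue of West's theorem that an infinite product of non-degenerate direct factors of the Hilbert cube is a Hilbert cube~\cite{Wes}. The Baire category step below is the usual shrinking, or approximate intertwining, argument.

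Let $G$ be countably infinite. Let $U$ be the shift on $[0,1]^G$, and let $Q$ be the shift on $\{0,1\}^G$ with fair bits, so that $U\cong Q^\bbN$. Suppose that $X$ is essentially free and that $X\times W$ is Bernoulli. The infinite power of a non-trivial probability space is atomless, so $X^\bbN\times W^\bbN\cong U$. It follows that
\begin{equation}\label{eq:swindle}
X\times U\cong U\quad\hbox{and}\quad X^\bbN\times U\cong U.
\end{equation}

\begin{lem}\label{lem:hide}
For every $\eta>0$ there are $m\in\bbN$ and an automorphism $\theta$ of the $G$-system $X^{m+1}\times U\times Q$ with the following property. If $q_1$ is the coordinate of $Q$ at the identity, then $q_1\circ\theta$ agrees with an $X^{m+1}$-measurable function outside a set of measure less than $\eta$.
\end{lem}

\begin{proof}
Identify $X\times U$ with $U$ by~\eqref{eq:swindle}. Let $\varphi$ be a fair bit which depends only on the $X$-coordinate. Choose a fair bit $\varphi'$ on $[0,1]^G$ which depends only on the coordinates in a finite set $J\subseteq G$ and satisfies $\sfP(\varphi\neq\varphi')<\eta$. Identify $[0,1]^J$ with $\{0,1\}\times[0,1]$ so that $\varphi'$ is the first coordinate.

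Since $X$ is essentially free, a point of $X$ equivariantly determines a finite partition $G=M_1\cup\dots\cup M_m$ such that, for each $i$, the sets $gJ$ with $g\in M_i$ are disjoint. This holds because a Borel graph of bounded degree has a finite Borel colouring~\cite{KST}. Use the first copy of $X$ to produce this partition. Write the remaining factor $X^m\times U$ as $(X\times U)^m=U^m$, with coordinates $u_1,\dots,u_m$.

For every $i$ and every $g\in M_i$, let $\theta$ exchange $q_g$ with the first coordinate of $(g^{-1}u_i)|_J$. Given the partition, these exchanges involve disjoint collections of independent fair bits. So $\theta$ is an equivariant measure-preserving involution. If $i$ is the index with $1\in M_i$, then $q_1\circ\theta=\varphi'(u_i)$. This index is independent of $u_1,\dots,u_m$, so $\varphi'(u_i)=\varphi(u_i)$ with probability greater than $1-\eta$. Finally, $\varphi(u_i)$ is $X^{m+1}$-measurable.
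\end{proof}

\begin{proof}[Proof of Theorem C]
Since $X$ is a complemented factor of $X^\bbN$, one implication is immediate. For the other, by~\eqref{eq:swindle} it suffices to show that $X^\bbN$ is isomorphic to $\Omega:=X^\bbN\times Q^\bbN$. Regard $V:=L^2(X^\bbN)$ as a subspace of $L^2(\Omega)$.

Given $n$, apply Lemma~\ref{lem:hide} with $\eta=1/n$ to each of the first $n$ copies of $Q$. For the auxiliary factors, use disjoint collections of later copies of $X$ and $Q$. The product of these $n$ automorphisms is an automorphism $\theta_n$ of $\Omega$ which fixes the first $n$ copies of $X$. By equivariance and approximation,
\begin{equation}\label{eq:shrinking}
v\circ\theta_n\to v\quad\forall v\in V\qquad\hbox{and}\qquad\dist(h\circ\theta_n,V)\to 0\quad\forall h\in L^2(\Omega).
\end{equation}

Each automorphism $\theta$ of $\Omega$ defines an isometry $I_\theta:V\to L^2(\Omega)$ by $I_\theta v:=v\circ\theta$. Let $\mathcal{E}$ be the closure of the set of these isometries under pointwise convergence. It is completely metrizable. Each of its members is equivariant and restricts to an embedding of measure algebras, so it comes from a factor map $\Omega\to X^\bbN$.

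For $h\in L^2(\Omega)$ and $\eta>0$, the set
\[\{I\in\mathcal{E}:\ \dist(h,IV)<\eta\}\]
is open. It is also dense. Indeed, given $\theta$, put $I_n:=I_{\theta_n^{-1}\circ\theta}$. Then~\eqref{eq:shrinking} gives $I_n\to I_\theta$ and
\[\dist(h,I_nV)=\dist(h\circ\theta^{-1}\circ\theta_n,V)\to 0.\]
Let $h$ run over a countable dense set and $\eta$ over the positive rationals. By Baire's theorem, some member of $\mathcal{E}$ is surjective, and the corresponding factor map is an isomorphism.
\end{proof}

\end{document}
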